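\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb CP}
\newcommand{\Symp}{\mathrm{Symp}}

\begin{document}
\title{Six dimensional monotone symplectic manifolds admitting Lefschetz fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M,\omega)$ be a closed monotone symplectic six-manifold with a compatible Lefschetz fibration over a surface. We prove that $M$ is simply connected and has Todd genus one. If $b_2(M)=2$, or if the fiber has degree at most five, then $M$ belongs to a finite set of diffeomorphism types. When $b_2(M)=2$, fibers of degree six do not occur, and fibers of degree five occur only for one family of Fano threefolds.
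\end{abstract}
\maketitle

\section{Introduction}

Smooth Fano varieties are simply connected and have Todd genus one, and in each dimension they form finitely many families \cite{KMM}. In complex dimension three, the families with $b_2\ge2$ were listed by Mori and Mukai \cite{MM}.

A closed symplectic manifold $(M,\omega)$ is called \emph{monotone} if $[\omega]=c_1(M)$. In dimension four these are the del Pezzo surfaces \cite{OO,LM}. From dimension twelve on, they can have infinite fundamental group and unbounded volume, as Fine and Panov showed \cite{FP}. We are concerned with dimension six.

\begin{question}\label{q}
Let $(M,\omega)$ be a closed monotone symplectic six-manifold.
\begin{enumerate}
\item[(a)] Is $M$ simply connected, with $c_1c_2=24$?
\item[(b)] Does $M$ belong to a finite set of diffeomorphism types?
\item[(c)] Is $M$ diffeomorphic to a Fano threefold?
\end{enumerate}
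\end{question}

The closest earlier results assume a symmetry. Lindsay and Panov \cite{LP} proved (a) in the presence of a Hamiltonian circle action. Konstantis, Sabatini and Zoller \cite{KSZ} obtained finiteness results for GKM$_3$ actions in every dimension.

We assume no symmetry. Our hypothesis is a Lefschetz fibration with symplectic fibers, in the sense of Section \ref{ssLef}. The fiber is then a del Pezzo surface, whose degree we denote by $d$. The case $b_2(M)=2$ is the symplectic counterpart of a Mori fiber space over a curve.

\begin{theorem}\label{main}
Let $(M,\omega)$ be a closed monotone symplectic six-manifold with a compatible Lefschetz fibration $M\to\Sigma$.
\begin{enumerate}
\item The base is a sphere, $M$ is simply connected, and $c_1c_2=24$.
\item Those $M$ with $b_2(M)=2$ or $d\le5$ realize only finitely many diffeomorphism types.
\item Suppose $b_2(M)=2$. Then $d\ne6,7$. If $d=5$, then $(M,\omega)$ is deformation equivalent to the blow-up of $V_5$ along an elliptic quintic. If $d=9$, it is deformation equivalent to $\CP^1\times\CP^2$ or to the blow-up of $\CP^3$ along a line.
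\end{enumerate}
\end{theorem}

This falls short of Question \ref{q}, which remains open in general. Among fibered manifolds we answer (a) completely, and (b) and (c) only in the stated cases.

\subsection{Summary of the case $b_2=2$}

Let $n$ be the number of critical points. We will see that $c_1^3=6d-\delta_dn$ and $b_3=n-18+2d$. Table \ref{tab} lists the values of $n$ that our results allow. The last column gives the Fano families of \cite{MM}, with $n$ in parentheses. We do not know whether the other values occur.

\begin{table}[h]
\begin{tabular}{|c|c|c|l|}\hline
$d$&$\delta_d$&possible $n$&Fano threefolds\\ \hline\hline
1&$1/30$&$60,120$&2-1 (60)\\ \hline
2&$1/9$&$18,36,\dots,90$&2-3 (36), 2-2 (54)\\ \hline
3&$1/4$&$16,24,\dots,64$&2-5 (24), 2-4 (32)\\ \hline
4&$1/2$&$12,16,\dots,44$&2-10 (16), 2-7 (20)\\ \hline
5&$1$&$10$&2-14 (10)\\ \hline
8&$4$&$2,4,\dots,10$&2-29 (2), 2-25 (4), 2-18 (6)\\ \hline
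9&$0$&$0$&2-33, 2-34\\ \hline
\end{tabular}
\medskip
\caption{Monotone Lefschetz fibrations with $b_2=2$}\label{tab}
\end{table}

\subsection{Outline of the proof of Theorem \ref{main}}

For small $d$ the symplectic mapping class group of the fiber is infinite, and we do not know that the fibration is holomorphic. We get around this in three steps.
\begin{itemize}
\item (\textbf{Step 1}) The pseudoholomorphic lines in the fibers force the characteristic numbers of a bundle with $d\le5$ to vanish.
\item (\textbf{Step 2}) The characteristic numbers of a Lefschetz fibration therefore depend only on its singular fibers, and they can be read from algebraic examples. This argument is modeled on the local signature of hyperelliptic fibrations \cite{En}. Positivity of the volume then bounds the genus of $\Sigma$ and the number $n$.
\item (\textbf{Step 3}) Isolated pseudoholomorphic sections have Chern number zero, so a monotone total space has none. For $d\ge5$ we count them in the quantum cohomology of the fiber, following Seidel \cite{Se1,Se2}. For $d=5$ the count is a Fibonacci number.
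\end{itemize}

Section \ref{sBack} collects the known results that we use. Sections \ref{sBund} and \ref{sChern} contain Steps 1 and 2. Sections \ref{s5}--\ref{s7} contain Step 3, and the theorem is proved in Section \ref{sMain}.

\section{Background}\label{sBack}

\subsection{Lefschetz fibrations}\label{ssLef}

A \emph{Lefschetz fibration} consists of a proper map $\pi:M^6\to\Sigma$ to an oriented surface, with connected fibers, and a closed two-form $\Omega$ on $M$. We require the following.
\begin{itemize}
\item There are finitely many critical points, lying in distinct fibers.
\item Away from them, $\Omega$ is nondegenerate on $\ker d\pi$.
\item Near each of them there are complex coordinates in which $\Omega$ is K\"ahler and $\pi=z_1^2+z_2^2+z_3^2$, for an oriented chart of $\Sigma$.
\end{itemize}
The fibration is \emph{compatible} with a symplectic form $\omega$ if $\Omega=\omega$ and $\Sigma$ has the induced orientation. Fibrations are \emph{equivalent} if they are related by isomorphisms and by deformations fixing the class of $\Omega$ on the fiber. A \emph{bundle} is a fibration without critical points.

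Let $\sigma$ be an area form on a closed base. Then $\Omega+K\pi^*\sigma$ is symplectic for large $K$, and its deformation class depends only on the equivalence class of the fibration. In the compatible case it is symplectic for every $K\ge0$.

Our regular fiber $F$ will be simply connected. We use the following standard facts \cite{Se2}, \cite[Section 16]{Se3}.
\begin{enumerate}
\item[(L1)] A fibration over a disc is determined, up to equivalence, by $F$ and the Hamiltonian isotopy classes of an ordered system of vanishing cycles. (A two-sphere has a unique framing.) Its total space is homotopy equivalent to $F$ with three-cells attached along the vanishing cycles.
\item[(L2)] If the monodromy around a disc in $\Sigma$ is symplectically isotopic to the identity, then the fibration splits, up to equivalence, as a fiber sum along the boundary of the disc. Two ways of closing up a fibration over a disc by $F\times D^2$ differ by a fiber sum with a bundle over $S^2$.
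\end{enumerate}

For a closed base of genus $g$, let $f\in H^2(M)$ be dual to the fiber. Put
\[
v=c_1(\det TM\otimes\pi^*T^*\Sigma)=c_1(M)-(2-2g)f.
\]
Away from the critical points, this line bundle is the determinant of $\ker d\pi$. Suppose $F$ is a del Pezzo surface of degree $d$. Then $v^2f=d$ and $p_1f=3(d-8)$. Since $p_1=c_1^2-2c_2$, we get
\begin{equation}\label{chern}
c_1^3=v^3+6d(1-g),\qquad c_1c_2=24(1-g)+\tfrac12(v^3-p_1v).
\end{equation}

\subsection{Monotone four-manifolds}

If $M$ is monotone and the fibration is compatible, then $F$ is monotone. Hence $F$ is symplectomorphic to a del Pezzo surface with an anticanonical K\"ahler form \cite{OO,LM}. \emph{From now on, all fibers are of this kind.}

Write $c=c_1(F)$. A \emph{root} is a class $\alpha\in H^2(F;\Z)$ with $\alpha^2=-2$ and $c\alpha=0$. The classes of vanishing cycles are roots. Every element of the finite Weyl group $W$ generated by the reflections in the roots is induced by a symplectomorphism \cite{LW}. If there are roots, they form a single $W$-orbit, except when $d=6$. In that case the root system is $A_1\sqcup A_2$ and there are two orbits.

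Let $\Symp_h(F)$ be the group of symplectomorphisms acting trivially on homology. It has finite index in $\Symp(F)$, because $c^\perp$ is negative definite.

\begin{theorem}[\cite{BLW}]\label{trans}
The group $\Symp_h(F)$ acts transitively on the Lagrangian spheres in a given homology class.
\end{theorem}

\begin{theorem}[\cite{Gr,AM,Ev}]\label{groups}
If $d=5$, then $\Symp_h(F)$ is weakly contractible. If $d\ge6$, then it is connected, and the toric action $T^2\to\Symp_h(F)$ is surjective on $\pi_1\otimes\Q$. For $\CP^2$ and $\CP^1\times\CP^1$, its fundamental group is finite.
\end{theorem}

In particular, homologous Lagrangian spheres are Hamiltonian isotopic when $d\ge5$.

\subsection{Counting sections}

Let $QH(F)$ be $H^*(F;\R)$ with the quantum product $*$, with all Novikov variables set equal to one. Let $\int$ be the coefficient of the point class, so that $\int a*b$ is the Poincar\'e pairing. The quantum Euler class $\mathbf e$ is defined by $\int x*\mathbf e=\mathrm{Tr}(x*\cdot)$. It is invertible if $QH(F)$ is semisimple.

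Choose a generic fiberwise tame almost complex structure $J$ which makes $\pi$ holomorphic and is standard near the critical points. The $J$-holomorphic sections in a class $A$ form a manifold of dimension $2c_1(M)\cdot A$. Let $N(M)$ be the signed number of isolated sections. If $\Sigma=S^2$, evaluation of all sections in one regular fiber $i:F\to M$ defines a class $S(M)\in QH(F)$.

\begin{theorem}\label{tqft}
The invariants $N(M)$ and $S(M)$ depend only on the equivalence class of the fibration. For fibrations over $S^2$ they satisfy:
\begin{enumerate}
\item $\int S(M)*a*b=\sum_{f\cdot A=1}\mathrm{GW}^M_{0,2,A}(i_!a,i_!b)$.
\item $S(M_1\#M_2)=S(M_1)*S(M_2)$, where $\#$ is the fiber sum. If $M$ is a bundle, then $S(M)$ is invertible.
\item $N\big((\Sigma_g\times F)\#M\big)=\int S(M)*\mathbf e^{g}$ for every $g\ge0$.
\end{enumerate}
\end{theorem}

These are the usual gluing laws for sections. See \cite{Se1,LMP} and \cite[Chapter 11]{MS} for bundles, \cite{RT} for the composition law in higher genus, and \cite{Se2} for Lefschetz fibrations. Sections never meet the critical points, and all gluing takes place along regular fibers.

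A vanishing class $\alpha$ has $i_!\alpha=0$. So (1) gives
\begin{equation}\label{kill}
S(M)*\alpha=0.
\end{equation}

\begin{lemma}\label{zero}
If $(M,\omega)$ is monotone and the fibration is compatible, then $N(M)=0$.
\end{lemma}

\begin{proof}
Take $J$ compatible with $\omega$ on $\ker d\pi$, and pulled back from $\Sigma$ on its $\omega$-orthogonal complement. The K\"ahler structure near a critical point has this form. This $J$ is tamed by $\omega$, and so are its small perturbations. An isolated section would have positive area, whereas $[\omega]\cdot A=c_1(M)\cdot A=0$.
\end{proof}

\section{Bundles of del Pezzo surfaces}\label{sBund}

In this section $P$ is a bundle over a closed connected surface. We write $X_1$ and $X_2$ for the blow-ups of $\CP^2$ at one and two points.

\begin{proposition}\label{bundle}
We have $v^3=p_1v$ on $P$, and $v^3=0$ unless $F$ is $X_1$ or $X_2$. If $d\le5$, then both the cubic form and $p_1$ vanish on
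\[
U(P)=\{a\in H^2(P;\Q): v^2a=0\}.
\]
\end{proposition}

\begin{proof}
The assertions can be checked on a finite cover of the base. So we assume that the structure group is $\Symp_h(F)$.

\smallskip\noindent\textbf{Case (1): $d\ge6$.}
The structure group is connected. Hence $v^3$ and $p_1v$ are the values of two homomorphisms $\pi_1\Symp_h(F)\to\Z$ on the clutching class. A circle in $T^2$ gives a smooth projective toric threefold, which has $c_1c_2=24$. By \eqref{chern} and Theorem \ref{groups}, the two homomorphisms agree. They vanish if $\pi_1$ is finite. They are also invariant under conjugation by $\Symp(F)$. For $d=6$, the central symmetry of the moment hexagon inverts $T^2$, so they vanish in that case too.

\smallskip\noindent\textbf{Case (2): $d\le5$.}
Let $H,E_1,\dots,E_r$ be the standard basis of $H^2(F)$, where $r=9-d\ge4$. Choose a fiberwise tame almost complex structure. An exceptional class has the least possible positive area, so its spheres cannot bubble. It is therefore represented in every fiber by a unique embedded sphere, which is regular by automatic transversality \cite{MS}. These spheres sweep out an $S^2$-bundle inside $P$. By positivity of intersections, orthogonal exceptional classes give disjoint submanifolds.

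Let $e_i$ and $l_{ij}$ be dual to the submanifolds given by $E_i$ and $H-E_i-E_j$. Let $h$ be a lift of $H$. The classes $h,e_1,\dots,e_r,f$ form a basis of $H^2(P;\Q)$, so
\[
l_{ij}=h-e_i-e_j+m_{ij}f
\]
for some numbers $m_{ij}$. For distinct $i,j,k$, disjointness gives
\[
e_ie_j=0,\qquad l_{ij}e_k=0,\qquad l_{ij}l_{ik}=0.
\]

Multiplying the second relation by $e_k$ gives $m_{ij}=he_k^2$. Since $r\ge4$, any two indices lie outside some pair $\{i,j\}$. Thus all $m_{ij}$ are equal, and we may choose $h$ so that they vanish. The second and third relations now read
\[
he_k=0,\qquad h^2+e_i^2=0.
\]
Multiplying the last relation by $h$ and by $e_i$ gives $h^3=e_i^3=0$. So the cubic form vanishes on the span $U$ of $h,e_1,\dots,e_r$.

An $S^2$-bundle over a surface has signature zero. Hence $p_1e_i=e_i^3=0$ and $p_1l_{ij}=l_{ij}^3=0$, so $p_1$ vanishes on $U$.

Write $v=u+\mu f$, with $u=3h-\sum e_i$. On the submanifold dual to $e_1$, the tangent bundle of the ruling has Euler class $v-e_1$. The square of this class is the first Pontryagin class of the submanifold, which is zero. Therefore
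\[
0=e_1(u-e_1+\mu f)^2=2\mu\,E_1(c-E_1)=4\mu.
\]
Thus $v\in U$, so $U\subset U(P)$. Both are hyperplanes, because $v^2f=d\neq0$. Hence $U=U(P)$.
\end{proof}

\section{Chern numbers of Lefschetz fibrations}\label{sChern}

For a fibration over $S^2$, (L1) and the Gysin sequence of $F\subset M$ give an exact sequence
\begin{equation}\label{gysin}
0\to\Z f\to H^2(M;\Z)\to\Lambda\to0.
\end{equation}
Here $\Lambda\subset H^2(F;\Z)$ is the orthogonal complement of the vanishing classes. Define $U(M)$ as in Proposition \ref{bundle}. Restriction to the fiber identifies it with $\Lambda\otimes\Q$.

\begin{proposition}\label{local}
Let $M_1$ and $M_2$ be closed Lefschetz fibrations with fiber $F$, possibly disconnected.
\begin{enumerate}
\item Suppose they have equally many vanishing classes in each $W$-orbit. Then they have the same $v^3-p_1v$. If $F\ne X_1,X_2$, they also have the same $v^3$.
\item Suppose that $d\le5$, that both bases are $S^2$, and that the ordered systems of vanishing classes in $H^2(F)$ coincide. Then the identification $U(M_1)\cong U(M_2)$ preserves the cubic form and $p_1$.
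\end{enumerate}
\end{proposition}

\begin{proof}
If there are no critical points, apply Proposition \ref{bundle}. Otherwise, pair the critical points of $M_1$ with those of $M_2$ according to the hypothesis. By Theorem \ref{trans}, paired vanishing cycles are related by symplectomorphisms of nearby fibers. In case (2) these can be chosen homologically trivial, when the fibers are identified with $F$ along the vanishing paths.

Let $B_j\subset M_j$ be the preimage of a union of small discs around the critical values. By (L1) and Moser's theorem there is a fibered diffeomorphism $B_1\cong B_2$ which is fiberwise symplectic on the boundary. It comes from a deformation, so it identifies the line bundles defining $v$, compatibly with their description by $\ker d\pi$ on the boundary.

Glue $M_1\times[0,1]$ to $M_2\times[0,1]$ along $B_j\times\{1\}$ and round the corners. This gives an oriented cobordism $Z$ from $M_1\sqcup-M_2$ to
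\[
P=(M_1\setminus\mathrm{int}\,B_1)\cup-(M_2\setminus\mathrm{int}\,B_2).
\]
Reverse the orientation of the base on the second piece. Then $P$ is a bundle with fiber $F$ over a closed oriented surface. The line bundles glue on $Z$ and restrict to $\det\ker d\pi$ on $P$. So the differences of $v^3$ and of $p_1v$ between $M_1$ and $M_2$ are the corresponding numbers of $P$. Now (1) follows from Proposition \ref{bundle}.

In case (2), $P$ is connected. Corresponding classes in $U(M_1)$ and $U(M_2)$ agree on $B_1\cong B_2$. Indeed, by (L1), restriction to a regular fiber is injective on $H^2$ of each component. So they extend to a class $a$ on $Z$. Since $v^2a$ vanishes on $M_1$ and on $M_2$, it vanishes on $P$. Thus $a|_P\in U(P)$, and $a^3[P]=p_1a[P]=0$. This proves (2).
\end{proof}

\begin{example}[Fano models]\label{models}
Let $V$ be a general del Pezzo threefold with $-K_V=2H$ and $H^3=d\le7$; see \cite{IP}. Let $Y$ be its blow-up along the elliptic base curve of a general pencil in $|H|$. This pencil is Lefschetz. For $d\ge3$ that is because $H$ is very ample. For $d=2$ it is pulled back from a general pencil of planes, whose members are at worst simply tangent to the branch quartic. For $d=1$ it is pulled back from a general pencil of lines in $\CP^2$, and its singular members correspond to simple tangents of the cuspidal discriminant of the Weierstrass equation.

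The threefold $Y$ is Fano, with $c_1=H+f$. So $c_1^3=4d$ and $c_1c_2=24$, and \eqref{chern} gives $v^3=p_1v=-2d$. Comparing Euler characteristics gives $n=24-2d-\chi(V)$:
\[
\begin{array}{c|cccccccc}
d&1&2&3&4&5&6&6&7\\ \hline
\chi(V)&-38&-16&-6&0&4&8&6&6\\
n&60&36&24&16&10&4&6&4
\end{array}
\]
For $d=6$, the two threefolds are $(\CP^1)^3$ and the flag variety. Vanishing classes are orthogonal to $H^2(V)$, so they lie in $A_1$ and in $A_2$, respectively.

For $F=\CP^1\times\CP^1$ we use the blow-up of the quadric threefold along a conic. It has $c_1^3=40$, $n=2$ and $v^3=p_1v=-8$.
\end{example}

Give each critical point the weight $\delta_d$ of Table \ref{tab}. For $d=6$, give it weight $3$ or $2$ according as its vanishing class lies in $A_1$ or $A_2$. In each model, the weight is $-v^3/n$.

\begin{theorem}\label{slope}
Let $M$ be a Lefschetz fibration over a closed surface of genus $g$, with monotone fiber $F$. Then $c_1c_2=24(1-g)$. If $F\ne X_1,X_2$, then
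\[
c_1^3=6d(1-g)-(\text{sum of the weights of the critical points}).
\]
\end{theorem}

\begin{proof}
A suitable disjoint union of copies of $M$ has as many vanishing classes in each $W$-orbit as some disjoint union of models. Apply Proposition \ref{local}(1) and \eqref{chern}.
\end{proof}

We record two more facts for Step 3. Call a fibration over $S^2$ \emph{elementary} if it has exactly two critical points.

\begin{lemma}\label{split}
Let $5\le d\le7$. A fibration over $S^2$ with critical points is equivalent to a fiber sum of elementary ones. Two elementary fibrations with the same vanishing class, up to sign, differ by a fiber sum with a bundle. For $d=5$ they are equivalent.
\end{lemma}

\begin{proof}
The group $W$ is $S_5$, $S_2\times S_3$ or $S_2$, and its reflections are the transpositions. The homological monodromy is a tuple of transpositions with product one. By the theorem of Clebsch and Hurwitz, applied to each orbit, a change of vanishing paths arranges it in consecutive equal pairs. The monodromy around a pair lies in the connected group $\Symp_h(F)$, so (L2) splits the pair off.

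The two vanishing classes of an elementary fibration agree up to sign. The remaining assertions follow from (L1), (L2) and Theorems \ref{trans} and \ref{groups}.
\end{proof}

\begin{lemma}\label{SY}
For the models of degree $5\le d\le7$, we have $S(Y)=c+k$ for some $k\in\R$.
\end{lemma}

\begin{proof}
The coefficient of the point class is zero by Lemma \ref{zero}. The component in $H^2(F)$ counts sections with $c_1=1$, that is, with $H$-degree zero. These are the fibers of the exceptional divisor. They have normal bundle $\mathcal O\oplus\mathcal O(-1)$, so they are regular. They meet $F$ along the base curve, whose class is $c$.
\end{proof}

\section{Case I: fibers of degree five}\label{s5}

For $d=5,6$ the quantum product with a divisor class is as follows \cite{GP}. Let $L$, $C$ and $T$ run over the classes of lines, conics and twisted cubics. For $a,b\in H^2(F)$,
\begin{equation}\label{prod}
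\begin{aligned}
a*b&=(ab)\,\mathrm{pt}+\sum_L(aL)(bL)L+\sum_C(aC)(bC),\\
a*\mathrm{pt}&=\sum_C(aC)C+\sum_T(aT).
\end{aligned}
\end{equation}
The sum of the conic classes is a multiple of $c$. For a root $\alpha$, the lines with $\alpha L\neq0$ come in pairs $L,L+\alpha$ with $\alpha L=1$. Hence
\begin{equation}\label{root}
c*\alpha=-\#\{L:\alpha L=1\}\,\alpha.
\end{equation}

Put $\varphi_\pm=(1\pm\sqrt5)/2$. For $j\in\Z$, let $\Phi_j=(\varphi_+^j-\varphi_-^j)/\sqrt5$ be the Fibonacci number.

\begin{theorem}\label{five}
Let $M\to S^2$ have $d=5$, $b_2(M)=2$ and $2m$ critical points. Then $N(M)=\Phi_{m-5}$. If $N(M)=0$, then $M$ is equivalent to the model $Y$.
\end{theorem}

\begin{proof}
There are ten lines, five conic classes and five twisted cubic classes, and $\sum L=\sum C=2c$. By \eqref{prod} and \eqref{root},
\[
c*c=5\,\mathrm{pt}+2c+20,\qquad c*\mathrm{pt}=4c+15,\qquad c*\alpha=-3\alpha.
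\]
So the minimal polynomial of $c$ is $p(t)=(t+3)(t^2-5t-25)$. The eigenvalue $-3$ has multiplicity five. The eigenvalues $\lambda_\pm=5\varphi_\pm$ are simple, and $\lambda_\pm+3=\varphi_\pm^5$.

Let $\epsilon_\pm$ be the idempotents and $\chi_\pm$ the real characters belonging to $\lambda_\pm$. They are invariant under $\Symp(F)$. Since $\int1=\int c=0$ and $\int c*c=5$, Lagrange interpolation gives
\[
\int\epsilon_\pm=\frac5{p'(\lambda_\pm)}=\pm\frac{\varphi_\pm^{-5}}{\sqrt5}.
\]

The $(-3)$-eigenspace is spanned by $c^\perp$ and $\alpha*\alpha$, because $\int\alpha*\alpha=-2$. As $b_2(M)=2$, the vanishing classes span $c^\perp$ by \eqref{gysin}. So $S(M)$ annihilates this eigenspace, by \eqref{kill}.

By Lemma \ref{split} and the transitivity of $W$ on the roots, the numbers $s_\pm=\chi_\pm(S)$ are the same for all elementary fibrations. Theorem \ref{tqft}(2) now gives
\[
S(M)=s_+^m\epsilon_++s_-^m\epsilon_-.
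\]
The model $Y$ has $b_2=2$ and $m=5$. Lemma \ref{SY} and \eqref{kill} give $S(Y)=c+3$. Therefore $s_\pm^5=\varphi_\pm^5$, and $s_\pm=\varphi_\pm$ since both are real. It follows that $N(M)=\int S(M)=\Phi_{m-5}$.

This number vanishes only for $m=5$. By the Clebsch--Hurwitz theorem, all transitive tuples of ten transpositions in $S_5$ with product one are related by changes of vanishing paths. The vanishing classes determine the vanishing cycles up to Hamiltonian isotopy. Every bundle over $S^2$ is trivial, by Theorem \ref{groups}. So $M$ is equivalent to $Y$ by (L1) and (L2).
\end{proof}

\section{Case II: fibers of degree six}

\begin{theorem}\label{six}
If $M\to S^2$ has $d=6$ and $b_2(M)=2$, then $N(M)\neq0$.
\end{theorem}

\begin{proof}
There are six lines, three conic classes and two twisted cubic classes, and $\sum L=\sum C=c$. For roots $\alpha\in A_1$ and $\beta\in A_2$, we obtain
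\[
c*c=6\,\mathrm{pt}+c+12,\quad c*\mathrm{pt}=2c+6,\quad c*\alpha=-3\alpha,\quad c*\beta=-2\beta.
\]
The minimal polynomial of $c$ is $(t-6)(t+2)(t+3)$. The eigenvalue $6$ is simple. Let $\epsilon$ and $\chi$ be its idempotent and its character. They are invariant under $\Symp(F)$, and $\int\epsilon=6/72$.

The $(-3)$-eigenspace is spanned by $\alpha$ and $\alpha*\alpha$. The $(-2)$-eigenspace is spanned by $A_2$ and $\beta*\beta$. Since the vanishing classes span $c^\perp$, equation \eqref{kill} shows that $S(M)=\chi(S(M))\,\epsilon$.

By Lemma \ref{SY} and \eqref{kill}, the two models have $S=c+3$ and $S=c+2$. The values of $\chi$ are $9$ and $8$. Splitting the models by Lemma \ref{split}, we find for each $W$-orbit an elementary fibration with $\chi(S)\ne0$. Bundles have invertible $S$, so every elementary fibration has $\chi(S)\neq0$. Splitting $M$, we conclude that $N(M)=\chi(S(M))/12\ne0$.
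\end{proof}

\section{Case III: the fibers $X_1$ and $X_2$}\label{s7}

For these fibers, Theorem \ref{slope} gives no formula for the volume. We count sections over covers of the base instead.

\begin{theorem}\label{seven}
Let $(M,\omega)$ be monotone, with a compatible Lefschetz fibration whose fiber is $X_1$ or $X_2$. Then the base is a sphere.
\end{theorem}

\begin{proof}
Suppose that the genus $g$ is positive. For $X_1$ there are no roots, so $n=0$ and the homological monodromy is trivial. For $X_2$ the homological monodromy takes values in $\Z/2$, so $n$ is even. By (L2), $M$ is the fiber sum of a bundle over $\Sigma$ and $n/2$ elementary fibrations.

Unbranched covers of $\Sigma$ preserve the hypotheses. So we may assume that the bundle has the connected structure group $\Symp_h(F)$. Then $M$ is equivalent to $(\Sigma_g\times F)\#M'$ for a fibration $M'$ over $S^2$.

The algebra $QH(F)$ is semisimple \cite{OT}. We claim that $S(M')\neq0$. This is clear if $M'$ is a bundle. Otherwise $F=X_2$, and by Lemma \ref{split} there is an element $s$ such that $S$ of every elementary fibration is a unit times $s$. We have $s\ne0$, because $S(Y)\neq0$ by Lemma \ref{SY}. No power of $s$ vanishes, and the claim follows. Hence $x=S(M')*\mathbf e^{g-1}$ is not nilpotent.

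Let $M_k$ be the pullback of $M$ to a connected unbranched cover of degree $k$. Its base has genus $k(g-1)+1$, and it is the fiber sum of a product with $k$ copies of $M'$. It is monotone, so Lemma \ref{zero} and Theorem \ref{tqft} give
\[
0=N(M_k)=\int S(M')^k*\mathbf e^{k(g-1)+1}=\mathrm{Tr}(x^k*\cdot)
\]
for every $k\ge1$. Thus $x$ is nilpotent, a contradiction.
\end{proof}

\section{Main Theorem}\label{sMain}

\begin{proof}[Proof of Theorem \ref{main}]
(1) If $F\neq X_1,X_2$, then Theorem \ref{slope} gives
\[
0<\int_M\omega^3=c_1^3\le6d(1-g),
\]
so $g=0$. The other two fibers are covered by Theorem \ref{seven}. Theorem \ref{slope} now gives $c_1c_2=24$. By (L1), $M\setminus F$ is simply connected, and hence so is $M$.

(3) For $X_1$ and $X_2$, the orthogonal complement of the roots has rank two, so $b_2(M)\ge3$ by \eqref{gysin}. This excludes $d=7$, and it shows that $d=8$ means $F=\CP^1\times\CP^1$. The cases $d=5,6$ follow from Lemma \ref{zero} and Theorems \ref{five} and \ref{six}.

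If $d=9$, there are no roots, and $M$ is a bundle. Since $\Symp(\CP^2)\simeq PU(3)$ \cite{Gr}, there are three bundles over $S^2$. They are the product, the blow-up $Y$ of $\CP^3$ along a line, and $Y\#Y$. All sections of $Y$ have $c_1\equiv1$ modulo $3$, and those with $c_1=1$ are the exceptional fibers. So $S(Y)=H$. Then $N(Y\#Y)=\int H*H=1$, and Lemma \ref{zero} excludes the third bundle.

(2) By (3), it remains to treat two cases: $d\le5$, and $F=\CP^1\times\CP^1$ with $b_2(M)=2$. In both, Theorem \ref{slope} gives $n<6d/\delta_d$. There are finitely many roots, so there are finitely many ordered systems of vanishing classes. Fix one of them.

By (L1) and the Gysin sequence, the system determines $b_2(M)$ and the torsion of $H^3(M;\Z)$. It also determines $b_3(M)$, through $\chi(M)=24-2d-n$. So it determines the homology of $M$.

Next, it determines the cubic form and $p_1$ on
\[
H^2(M;\Q)=U(M)\oplus\Q f=(\Lambda\otimes\Q)\oplus\Q f.
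\]
Products involving $f$ are computed on $F$. On $U(M)$ we use Proposition \ref{local}(2) if $d\le5$. In the remaining case $H^2(M;\Q)$ is spanned by $v$ and $f$, and $v^3=p_1v=-4n$.

The $f$-coordinate of an integral class $a$ is $v^2a/d$. By \eqref{gysin}, the lattice $H^2(M;\Z)$ is therefore specified by a homomorphism $\Lambda\to\frac1d\Z/\Z$, and there are finitely many of these.

Finally, a closed simply connected six-manifold is determined, up to finitely many diffeomorphism types, by its homology, its integral cubic form and the linear form $p_1$ on $H^2$ \cite{Wa,Zh}. This proves (2).
\end{proof}

To obtain Table \ref{tab}, note that $b_2=2$ gives $b_3=n-18+2d$, which is even and nonnegative. The number $c_1^3=6d-\delta_dn$ is positive. It is also even, because the index of the Dolbeault operator twisted by $\det TM$ is $c_1^3/2+3$. These conditions and Theorem \ref{main}(3) leave the listed values of $n$.

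\begin{thebibliography}{KMM}
\bibitem[AM]{AM} M. Abreu, D. McDuff, \emph{Topology of symplectomorphism groups of rational ruled surfaces}, J. Amer. Math. Soc. 13 (2000).
\bibitem[BLW]{BLW} M. S. Borman, T.-J. Li, W. Wu, \emph{Spherical Lagrangians via ball packings and symplectic cutting}, Selecta Math. 20 (2014).
\bibitem[En]{En} H. Endo, \emph{Meyer's signature cocycle and hyperelliptic fibrations}, Math. Ann. 316 (2000).
\bibitem[Ev]{Ev} J. D. Evans, \emph{Symplectic mapping class groups of some Stein and rational surfaces}, J. Symplectic Geom. 9 (2011).
\bibitem[FP]{FP} J. Fine, D. Panov, \emph{Hyperbolic geometry and non-K\"ahler manifolds with trivial canonical bundle}, Geom. Topol. 14 (2010).
\bibitem[GP]{GP} L. G\"ottsche, R. Pandharipande, \emph{The quantum cohomology of blow-ups of $\mathbb P^2$ and enumerative geometry}, J. Differential Geom. 48 (1998).
\bibitem[Gr]{Gr} M. Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. 82 (1985).
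\bibitem[IP]{IP} V. A. Iskovskikh, Yu. G. Prokhorov, \emph{Fano varieties}, Encyclopaedia Math. Sci. 47, Springer, 1999.
\bibitem[KMM]{KMM} J. Koll\'ar, Y. Miyaoka, S. Mori, \emph{Rational connectedness and boundedness of Fano manifolds}, J. Differential Geom. 36 (1992).
\bibitem[KSZ]{KSZ} P. Konstantis, S. Sabatini, L. Zoller, \emph{Finiteness and boundedness of positive monotone Hamiltonian GKM$_3$ spaces}, arXiv:2606.28768.
\bibitem[LM]{LM} F. Lalonde, D. McDuff, \emph{$J$-curves and the classification of rational and ruled symplectic 4-manifolds}, in Contact and symplectic geometry, Cambridge Univ. Press, 1996.
\bibitem[LMP]{LMP} F. Lalonde, D. McDuff, L. Polterovich, \emph{Topological rigidity of Hamiltonian loops and quantum homology}, Invent. Math. 135 (1999).
\bibitem[LP]{LP} N. Lindsay, D. Panov, \emph{$S^1$-invariant symplectic hypersurfaces in dimension 6 and the Fano condition}, J. Topol. 12 (2019).
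\bibitem[LW]{LW} T.-J. Li, W. Wu, \emph{Lagrangian spheres, symplectic surfaces and the symplectic mapping class group}, Geom. Topol. 16 (2012).
\bibitem[MM]{MM} S. Mori, S. Mukai, \emph{Classification of Fano 3-folds with $B_2\ge2$}, Manuscripta Math. 36 (1981); erratum, 110 (2003).
\bibitem[MS]{MS} D. McDuff, D. Salamon, \emph{$J$-holomorphic curves and symplectic topology}, 2nd ed., Amer. Math. Soc., 2012.
\bibitem[OO]{OO} H. Ohta, K. Ono, \emph{Notes on symplectic 4-manifolds with $b_2^+=1$, II}, Internat. J. Math. 7 (1996).
\bibitem[OT]{OT} Y. Ostrover, I. Tyomkin, \emph{On the quantum homology algebra of toric Fano manifolds}, Selecta Math. 15 (2009).
\bibitem[RT]{RT} Y. Ruan, G. Tian, \emph{A mathematical theory of quantum cohomology}, J. Differential Geom. 42 (1995).
\bibitem[Se1]{Se1} P. Seidel, \emph{$\pi_1$ of symplectic automorphism groups and invertibles in quantum homology rings}, Geom. Funct. Anal. 7 (1997).
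\bibitem[Se2]{Se2} P. Seidel, \emph{Lectures on four-dimensional Dehn twists}, Lecture Notes in Math. 1938, Springer, 2008.
\bibitem[Se3]{Se3} P. Seidel, \emph{Fukaya categories and Picard--Lefschetz theory}, Eur. Math. Soc., 2008.
\bibitem[Wa]{Wa} C. T. C. Wall, \emph{Classification problems in differential topology V}, Invent. Math. 1 (1966).
\bibitem[Zh]{Zh} A. V. Zhubr, \emph{Closed simply connected six-dimensional manifolds: proofs of classification theorems}, St. Petersburg Math. J. 12 (2001).
\end{thebibliography}
\end{document}
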